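\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\proof{\noindent{\it Proof}. }
\def\qed{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\title{Complements of nearly perfect graphs\\ are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as conjectured that if $\chi(H)\le\omega(H)+c$ for every induced subgraph $H$ of a graph $G$, then the clique cover number $\theta(G)$ is bounded in terms of $c$ and the stability number $\alpha(G)$. Scott and Seymour proved this with a bound doubly exponential in $\alpha(G)$. We prove the polynomial bound $\theta(G)=O(c^7\alpha(G)^6\log^3(2c\alpha(G)))$.

If $c$ is replaced by any non-negative function of $\omega(H)$ that tends to infinity, then no bound exists, even when $\alpha(G)=2$. So when $f(x)-x$ is non-decreasing, the complements of the graphs $\chi$-bounded by $f$ are either polynomially $\chi$-bounded or not $\chi$-bounded at all, according to whether $f(x)-x$ is bounded.
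\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\chi$, $\theta$, $\omega$ and $\alpha$ for the chromatic number, the clique cover number, the clique number and the stability number. Let $f$ map positive integers to positive integers. A graph is \emph{$\chi$-bounded by $f$} if its non-empty induced subgraphs $H$ all satisfy $\chi(H)\le f(\omega(H))$. It is \emph{$\theta$-bounded by $f$} if they all satisfy $\theta(H)\le f(\alpha(H))$. Complementation exchanges the two notions. Call $f$ \emph{complementary-bounded} if a single function $\theta$-bounds all the graphs that are $\chi$-bounded by $f$, and let $f^*$ be the least such function. Two subgraphs, or vertex sets, are \emph{anticomplete} if they are disjoint and no edge joins them.

Gy\'arf\'as~\cite{Gy} asked which functions are complementary-bounded, and how fast $f^*$ grows. The Perfect Graph Theorem~\cite{Lo1} says that $f^*=f$ when $f$ is the identity. Gy\'arf\'as, Li, Machado, Seb\H o, Thomass\'e and Trotignon~\cite{GLMSTT} found that $f^*(x)=\lfloor 8x/5\rfloor$ for the constant function~$3$. They also proved that $f$ is complementary-bounded if $f(x)=x$ for all $x\ge m$, with a bound on $f^*$ of degree $m$, and that $x+x/\log^jx$ is never complementary-bounded. The function $x+c$, the subject of Gy\'arf\'as's complementation conjecture, was settled later.

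\begin{theorem}[Scott and Seymour~\cite{SS}]
For every integer $c\ge0$, the function $x+c$ is complementary-bounded.
\end{theorem}

Their proof shows that graphs without $c+1$ pairwise anticomplete odd holes are $\chi$-bounded, and the resulting bound on $f^*(x)$ is doubly exponential in $x$. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} obtained a polynomial bound when holes of length four are counted along with the odd ones. This does not apply to the complementation problem, where arbitrarily many anticomplete holes of length four may occur. To our knowledge, no polynomial bound was known even for $x+1$.

Our main result (Theorem~\ref{th:main}) is that for $f(x)=x+c$ with $c\ge1$,
\[
f^*(x)=O\bigl(c^7x^6\log^3(2cx)\bigr),
\]
with an absolute implied constant. In particular the degree does not depend on $c$. For functions that are eventually the identity, we replace the degree $m$ of~\cite{GLMSTT} by $5+o(1)$ (Theorem~\ref{th:eventually}). We also show that Gy\'arf\'as's almost perfect graphs are polynomially $\chi$-bounded (Corollary~\ref{cor:almost}). These results are in Section~\ref{sec:poly}. We do not reach a linear bound, which is the best one could hope for.

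\medskip

The tools are developed in Section~\ref{sec:tools}. For the graphs we consider, it is easy to find a large stable set in every induced subgraph, and the difficulty is to turn this into a colouring. We do so first fractionally and then integrally. The first step uses the container method of Kleitman and Winston~\cite{KW}. The second is inspired by the density boosting of {\L}uczak and Thomass\'e~\cite{LT}. To keep the loss polynomial, we combine it with dependent random choice~\cite{FS} and multiplicative weights~\cite{AHK}.

\medskip

Section~\ref{sec:not} shows that the additive constant cannot be replaced by any function tending to infinity (Theorem~\ref{th:not}). This is a short deduction from a known construction, credited there. It closes the gap between $x+c$ and $x+x/\log^jx$.

\section{Colouring graphs that are nearly dominated by few vertices}
\label{sec:tools}

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices with a neighbour in $A$; it may intersect $A$. We write $\chi(Y)$ for $\chi(G[Y])$. For positive integers $a$ and $b$, call $G$ \emph{$(a,b)$-reducible} if every $Y\subseteq V(G)$ has a subset $A$ with
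\[
|A|\le a\qquad\text{and}\qquad\chi(Y\setminus N(A))\le b.
\]
The \emph{Hall ratio} of $G$ is the maximum of $|V(H)|/\alpha(H)$ over the non-empty induced subgraphs $H$ of $G$, and $\chi_f(G)$ is the fractional chromatic number. In general the Hall ratio does not bound $\chi_f$~\cite{DOW}, and Kneser graphs show that $\chi_f$ does not bound $\chi$. For reducible graphs, both gaps are polynomial.

\begin{lemma}
\label{l:frac}
Let $\rho$ be a positive integer. If $G$ is $(a,b)$-reducible and has Hall ratio at most $\rho$, then
\[
\chi_f(G)\le\rho\cdot\max\{24b,\ 14\ln(12a\rho)\}.
\]
\end{lemma}

\proof Put $s=12a\rho$, $t=s^2$, $n=\rho t$ and $\beta=1/(6\rho)$. Let $\mu$ be a probability measure on $V(G)$. By linear programming duality, it suffices to find a stable set of measure at least $1/(24\rho b)$ or at least $1/(14\rho\ln s)$.

Call $v$ \emph{heavy} if $\mu(v)>1/(2n^2)$. There are fewer than $2n^2\le s^6$ heavy vertices. Removing a maximum stable set from a set of vertices multiplies its size by at most $1-1/\rho$. So the heavy vertices can be covered by $\lceil6\rho\ln s\rceil\le7\rho\ln s$ stable sets, and we are done if their total measure is at least $1/2$.

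Otherwise let $\nu$ be $\mu$ conditioned on the vertices that are not heavy. Then $\nu(v)\le 2\mu(v)$ and $\nu(v)\le1/n^2$ for all $v$. A stable set of $\nu$-measure at least $\beta/(2b)$ has $\mu$-measure at least $1/(24\rho b)$, so suppose that there is no such set. We claim that
\begin{equation}
\label{eq:deg}
\text{if $\nu(C)>\beta$, then some $v\in C$ has }\ \nu(C\cap N(\{v\}))\ge\frac{\nu(C)}{2a}.
\end{equation}
Indeed, take $A\subseteq C$ as in the definition of reducibility. Being $b$-colourable, $C\setminus N(A)$ has measure less than $\beta/2<\nu(C)/2$. So one of the at most $a$ vertices of $A$ satisfies~(\ref{eq:deg}).

Let $P_j(C)$ be the probability that $j$ independent samples from $\nu$ are distinct and form a stable subset of $C$. If $\nu(C)\le\beta$, then $P_j(C)\le\beta^j$. If $\nu(C)>\beta$, put $C_0=C$. While $\nu(C_{i-1})>\beta$, apply~(\ref{eq:deg}) to $C_{i-1}$ to obtain a vertex $v_i$, and put
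\[
C_i=C_{i-1}\setminus\{v_i\},\qquad D_i=C_i\setminus N(\{v_i\}).
\]
Then $\nu(D_i)\le(1-\frac1{2a})\nu(C)$. A stable subset of $C$ either lies in the last set $C_i$, which has measure at most $\beta$, or contains some $v_i$. In the second case, for the least such $i$, its other vertices lie in $D_i$. Hence
\[
P_j(C)\le\beta^j+j\sum_i\nu(v_i)P_{j-1}(D_i)\le\beta^j+j\max_iP_{j-1}(D_i).
\]
Since $(1-\frac1{2a})^s\le e^{-6\rho}\le\beta$, iterating this at most $s$ times gives
\[
P_t(V(G))\le\sum_{i=0}^st^i\beta^{t-i}\le2\beta^t(t/\beta)^s.
\]
As $s\ge12$, we have $t/\beta\le s^3/2\le2^{s-1}$. So $P_t(V(G))\le2^{1-s}(3\rho)^{-t}$.

On the other hand, $n$ independent samples from $\nu$ are distinct with probability at least $1-\binom n2/n^2\ge1/2$. When they are, they include a stable set of size $n/\rho=t$. Therefore
\[
\frac12\le\binom ntP_t(V(G))\le(e\rho)^t\,2^{1-s}(3\rho)^{-t}<\frac12,
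\]
a contradiction.\qed

We now round the fractional colouring. View it as a random stable set. Adjacent vertices then correspond to disjoint events, so each neighbour of $x$ gives information on the event that $x$ is chosen. We keep a weighted list of guesses for these events. In each round we colour some vertices, and replace part of the list by lighter and more accurate guesses. Accuracy cannot improve indefinitely, so the process must stop.

\begin{lemma}
\label{l:round}
If $G$ is $(a,b)$-reducible and $\chi_f(G)\le q$, where $q\ge1$, then
\[
\chi(G)\le1536\,a\,b\,q^2\ln(32a)\,(1+\ln2q)^2.
\]
\end{lemma}

\proof Put $p=1/q$. Let $\Omega$ be the set of stable sets of $G$, and let $\Omega_x$ be the set of those that contain $x$. There is a probability measure $P$ on $\Omega$ with $P(\Omega_x)\ge p$ for every vertex $x$. Note that $\Omega_x\cap\Omega_v=\emptyset$ when $x$ and $v$ are adjacent. Set
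\[
\kappa=\frac{p}{2(1+\ln2q)},\qquad\delta=\frac{\kappa}{32a},\qquad\lambda=\frac{\ln(32a)}{\delta}.
\]
A \emph{region} is a set $R\subseteq\Omega$ with $P(R)\ge p/2$. It \emph{fits} a vertex $x$ if
\[
P(\Omega_x\setminus R)\le\kappa\ln\frac1{P(R)}.
\]

\noindent{\bf Claim 1.} {\it Let $R$ be a region that fits $x$. Let $D\subseteq\Omega$ and $y=P(R\cap D)/P(R)$. If $y\ge\delta$ and $P(\Omega_x\cap D)\le\kappa y$, then $R\setminus D$ is a region that fits $x$, and
$P(R\setminus D)^{-\lambda}\ge32a\,P(R)^{-\lambda}$.}

\medskip

We have
\[
P\bigl(\Omega_x\setminus(R\setminus D)\bigr)\le\kappa\Bigl(\ln\frac1{P(R)}+y\Bigr)\le\kappa(\ln2q+1)=\frac p2.
\]
So $P(R\setminus D)\ge P(\Omega_x)-p/2\ge p/2$. Also $P(R\setminus D)\le e^{-y}P(R)$. Together with the first inequality displayed, this shows that $R\setminus D$ fits $x$. Since $e^{\lambda y}\ge32a$, it also gives the last assertion. This proves Claim~1.

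\medskip

A \emph{weighting} $W$ gives each region a non-negative weight, and $|W|$ is the total weight. For a vertex $x$, define
\[
\Phi_W(x)=\sum_{R\text{ fits }x}W(R)\,P(R)^{-\lambda}.
\]

\noindent{\bf Claim 2.} {\it For every non-zero weighting $W$, there are a weighting $W'$ and a set $Z\subseteq V(G)$ such that $\chi(Z)\le b$, $|W'|\le(1-p/24)|W|$, and $\Phi_{W'}(x)\ge\Phi_W(x)$ for all $x\notin Z$.}

\medskip

By scaling, assume that $|W|=1$. We first find regions that mostly overlap one another. Call an ordered pair $(R,T)$ of regions \emph{thin} if $P(R\cap T)<P(R)P(T)/(32a)$. For $S\in\Omega$, put
\[
h(S)=\sum_{R\ni S}W(R),\qquad u(S)=\sum_{\substack{(R,T)\text{ thin}\\ S\in R\cap T}}W(R)W(T).
\]
Let $r=\sum_RW(R)P(R)$, so $r\ge p/2$. With respect to $P$, the mean of $h$ is $r$ and the mean of $u$ is at most $r^2/(32a)$. So the mean of $h^2-16au$ is at least $r^2/2$. Fix $S$ with $h(S)^2\ge r^2/2+16a\,u(S)$. In particular, $h(S)\ge p/3$.

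Let $\pi$ be the probability measure $W/h(S)$ on the regions containing $S$. Two independent samples from $\pi$ form a thin pair with probability at most $1/(16a)$. Call a region $R\ni S$ \emph{central} if
\[
\pi\{T:(R,T)\text{ is thin}\}\le\frac1{8a}.
\]
By Markov's inequality, the central regions have $\pi$-measure at least $1/2$.

Say that a vertex $x$ is \emph{rare} in a region $T$ if $P(\Omega_x\cap T)<\delta P(T)$, and let
\[
Y=\Bigl\{x\in V(G):\pi\{T:x\text{ is rare in }T\}\le\frac1{4a}\Bigr\}.
\]
Choose $A\subseteq Y$ with $|A|\le a$ such that $Z=Y\setminus N(A)$ is $b$-colourable. Let $\cal R$ be the set of central regions in which no vertex of $A$ is rare. Then $\pi({\cal R})\ge1/2-a/(4a)=1/4$, so the total $W$-weight of $\cal R$ is at least $p/12$.

To obtain $W'$, first remove all the weight from the regions in $\cal R$. Then, for each $R\in\cal R$:
\begin{itemize}
\item add weight $W(R)/(4a)$ to $R\setminus\Omega_v$, for each $v\in A$;
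\item add weight $W(R)\pi(T)/4$ to $R\setminus T$, for each region $T\ni S$.
\end{itemize}
Weight sent to a set that is not a region is discarded. Each $R\in\cal R$ passes on at most half of its weight, so $|W'|\le1-p/24$.

Now let $x\notin Z$, and let $R\in\cal R$ fit $x$. It suffices to show that $R$ passes on weight at least $W(R)/(32a)$ to sets $R\setminus D$ for which Claim~1 applies. Indeed, that weight then contributes at least $W(R)P(R)^{-\lambda}$ to $\Phi_{W'}(x)$. Since $x\notin Z$, one of the following cases occurs.

\noindent{\bf Case 1:} $x$ has a neighbour $v\in A$. Take $D=\Omega_v$. Then $y\ge\delta$ because $v$ is not rare in $R$, and $\Omega_x\cap D=\emptyset$. So Claim~1 applies, and the weight passed on is $W(R)/(4a)$.

\noindent{\bf Case 2:} $x\notin Y$. Consider the regions $T\ni S$ such that $x$ is rare in $T$ and $(R,T)$ is not thin. As $R$ is central, they have $\pi$-measure at least $\frac1{4a}-\frac1{8a}=\frac1{8a}$. For each of them, taking $D=T$ gives
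\[
y\ge\frac{P(T)}{32a}\ge\frac{p}{64a}\ge\delta
\qquad\text{and}\qquad
P(\Omega_x\cap T)<\frac{\kappa P(T)}{32a}\le\kappa y.
\]
So Claim~1 applies, and the weight passed on is at least $W(R)/(32a)$ in total. This proves Claim~2.

\medskip

Start with weight $1$ on the region $\Omega$ and weight $0$ elsewhere, so that $\Phi_W(x)=1$ for every $x$. Apply Claim~2 repeatedly, each time colouring the uncoloured vertices of $Z$ with $b$ new colours. If $x$ is still uncoloured after $j$ rounds, then the current weighting satisfies
\[
1\le\Phi_W(x)\le(2q)^\lambda|W|\le(2q)^\lambda e^{-jp/24}.
\]
So all vertices are coloured after at most $24q\lambda\ln(2q)+1$ rounds. Substituting $\lambda=64aq(1+\ln2q)\ln(32a)$ gives the result.\qed

\section{A polynomial complementary bounding function for $x+c$}
\label{sec:poly}

\begin{theorem}
\label{th:main}
There is an absolute constant $K$ with the following property. If $c\ge1$ is an integer and a non-empty graph $G$ is $\chi$-bounded by $x+c$, then
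\[
\theta(G)\le K\,c^7\,\alpha(G)^6\,\ln^3\bigl(2c\,\alpha(G)\bigr).
\]
\end{theorem}

We will show that $\overline G$ is reducible. We use the Strong Perfect Graph Theorem~\cite{CRST}: every imperfect graph contains an odd hole or an odd antihole. We also need a fact on odd holes. Let $C$ be a shortest odd hole of a graph. A vertex outside $C$ with a neighbour in $C$ is \emph{minor} if its neighbours in $C$ all lie on a two-edge subpath of $C$, and is \emph{major} otherwise.

\begin{theorem}[Scott and Seymour~{\cite[3.1]{SS}}]
\label{th:major}
For every shortest odd hole, there is a set $D$ of at most six vertices such that every major vertex belongs to $D$ or has a neighbour in $D$.
\end{theorem}

The treatment of minor vertices in the next proof is also adapted from~\cite{SS}.

\begin{lemma}
\label{l:struct}
Let $c\ge0$ and $k\ge1$ be integers. Suppose that $\omega(G)\le k$ and that $G$ has no $c+1$ pairwise anticomplete imperfect induced subgraphs. Then there is $A\subseteq V(G)$ with
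\[
|A|\le c(2k+39c)\qquad\text{and}\qquad\chi(V(G)\setminus N(A))\le(42c+1)k.
\]
\end{lemma}

\proof We use induction on $c$. If $G$ is perfect, take $A=\emptyset$. Otherwise $c\ge1$. Let $C$ be an odd antihole of $G$ if there is one, and a shortest odd hole if not. The graph $G'=G-N(V(C))$ is anticomplete to $C$, so it satisfies the hypothesis with $c-1$ in place of $c$. Let $A'\subseteq V(G')$ be the set given by induction.

\noindent{\bf Case 1:} $C$ is an odd antihole. Then $|V(C)|\le2k+1$, and $A=A'\cup V(C)$ is as required.

\noindent{\bf Case 2:} $C=v_1\dots v_n$ is a shortest odd hole. Read indices modulo $n$. For $j\in\{0,1,2\}$, let $X_{i,j}$ be the set of minor vertices that are adjacent to $v_i$ and $v_{i+j}$, and to no vertex of $C$ outside $\{v_i,\dots,v_{i+j}\}$. Every minor vertex lies in one of these sets.

We claim that $X_{i,j}$ and $X_{i',j}$ are anticomplete when $v_i$ and $v_{i'}$ are at distance at least $6$ on $C$. They are clearly disjoint. Suppose that $u\in X_{i,j}$ and $u'\in X_{i',j}$ are adjacent. The paths $v_{i+j}v_{i+j+1}\dots v_{i'}$ and $v_{i'+j}v_{i'+j+1}\dots v_i$ each have length at least $4$, and their lengths sum to the odd number $n-2j$. So one of them has even length at most $n-4$. With $u$ and $u'$ it induces an odd hole of length at most $n-1$, a contradiction.

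Each vertex of $C$ is within distance $5$ on $C$ of at most $10$ others. So the indices can be split into $11$ classes such that any two vertices with indices in the same class are at distance at least $6$ on $C$. This splits the sets $X_{i,j}$ into $33$ families of pairwise anticomplete sets. In each family, at most $c$ members induce imperfect graphs, and the union of the other members is $k$-colourable.

Let $D'$ consist of the vertices $v_i$ such that some $G[X_{i,j}]$ is imperfect, so that $|D'|\le33c$. Take $D$ from Theorem~\ref{th:major}, and put $A=A'\cup D\cup D'$. Then
\[
|A|\le|A'|+6+33c\le c(2k+39c).
\]
A vertex outside $N(A)$ lies in $V(C)$, in $D$, in a set $X_{i,j}$ that induces a perfect graph, or in $V(G')\setminus N(A')$. Therefore
\[
\chi(V(G)\setminus N(A))\le3+6+33k+(42(c-1)+1)k\le(42c+1)k.
\]
\qed

\begin{lemma}
\label{l:combine}
Let $c$ and $k$ be positive integers. Suppose that $\omega(G)\le k$, that $G$ has Hall ratio at most $2ck$, and that $G$ has no $c+1$ pairwise anticomplete imperfect induced subgraphs. Then
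\[
\chi_f(G)\le2064\,c^2k^2\qquad\text{and}\qquad\chi(G)=O\bigl(c^7k^6\ln^3(2ck)\bigr),
\]
with an absolute implied constant.
\end{lemma}

\proof Applying Lemma~\ref{l:struct} to each induced subgraph shows that $G$ is $(a,b)$-reducible with $a=41c^2k$ and $b=43ck$. With $\rho=2ck$, we have $\ln(12a\rho)\le7+3\ln(ck)\le b$. So Lemma~\ref{l:frac} gives $\chi_f(G)\le24\rho b=2064c^2k^2$. Now apply Lemma~\ref{l:round} with $q=2064c^2k^2$.\qed

\noindent{\it Proof of Theorem~\ref{th:main}}. Let $F=\overline G$ and $k=\omega(F)=\alpha(G)$. Every non-empty induced subgraph $H$ of $F$ satisfies $\theta(H)\le\alpha(H)+c$, and so
\[
|V(H)|\le k\,\theta(H)\le k(\alpha(H)+c)\le2ck\,\alpha(H).
\]
Thus $F$ has Hall ratio at most $2ck$.

By the Perfect Graph Theorem, every imperfect graph has an induced subgraph with $\theta>\alpha$. Both $\theta$ and $\alpha$ are additive over anticomplete subgraphs. So $c+1$ pairwise anticomplete imperfect induced subgraphs of $F$ would yield an induced subgraph with $\theta\ge\alpha+c+1$, which is impossible. Lemma~\ref{l:combine} now bounds $\chi(F)=\theta(G)$.\qed

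For functions that are eventually the identity, reducibility is easier to prove and the exponent is smaller.

\begin{theorem}
\label{th:eventually}
If $f(x)=x$ for all $x\ge m$, then $f^*(x)=O(x^5\log^2x)$, where the implied constant depends on $f$.
\end{theorem}

\proof Let $F$ be $\theta$-bounded by $f$, and let $k=\omega(F)$. Since $f(x)\le x+c$ for some $c\ge1$, the Hall ratio of $F$ is at most $2ck$, as above.

We claim that $F$ is $(m,k)$-reducible. Let $Y\subseteq V(F)$. If $Y$ includes no stable set of size $m$, let $A$ be a maximal stable subset of $Y$; then $Y\setminus N(A)=A$. Otherwise let $A\subseteq Y$ be stable of size $m$. An induced subgraph with $\theta>\alpha$ cannot be anticomplete to $A$, since adding $A$ to it would give one with $\theta>\alpha\ge m$. So $Y\setminus N(A)$ induces a perfect graph, and is $k$-colourable.

Lemma~\ref{l:frac} now gives $\chi_f(F)=O(k^2)$, and Lemma~\ref{l:round} gives $\chi(F)=O(k^5\log^2(2k))$.\qed

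A graph is \emph{almost perfect} if each of its induced subgraphs $H$ satisfies $|V(H)|\le\alpha(H)\omega(H)+1$. Gy\'arf\'as~\cite{Gy} conjectured that these graphs are $\chi$-bounded, and this was proved in~\cite{SS} with a doubly exponential bound. Lan and Zhong~\cite{LZ} showed that $\chi-\omega$ is unbounded on this class. As Lemma~\ref{l:combine} is polynomial in $c$, it gives the following.

\begin{corollary}
\label{cor:almost}
Let $c\ge1$ be an integer. If $|V(H)|\le\alpha(H)\omega(H)+c$ for every induced subgraph $H$ of a non-empty graph $G$, and $k=\omega(G)$, then $\chi(G)=O(c^7k^{13}\ln^3(2ck))$.
\end{corollary}

\proof By Lov\'asz's characterization of perfect graphs~\cite{Lo2}, every imperfect graph has an induced subgraph $B$ with $|V(B)|\ge\alpha(B)\omega(B)+1$. Among $ck+1$ pairwise anticomplete such subgraphs of $G$, some $c+1$ would have the same clique number, and their union would violate the hypothesis. The Hall ratio of $G$ is at most $k+c$. So Lemma~\ref{l:combine} applies with $ck$ in place of $c$.\qed

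We do not expect these exponents to be optimal. A construction of Erd\H os, recalled in~\cite{GLMSTT}, gives triangle-free $(c+2)$-colourable graphs with $\theta\ge(c+2)\alpha/2$. We know of no superlinear lower bound.

\begin{problem}
Is $f^*$ linear when $f(x)=x+c$?
\end{problem}

We also leave open the conjecture of~\cite{GLMSTT} that $\theta\le\frac85\alpha$ for graphs $\chi$-bounded by $\max\{3,x\}$.

\section{Functions with unbounded excess}
\label{sec:not}

\begin{theorem}
\label{th:not}
If $f(x)\ge x$ for all $x$ and $f(x)-x\to\infty$, then $f$ is not complementary-bounded. More precisely, there are triangle-free graphs of arbitrarily large chromatic number that are $\theta$-bounded by $f$.
\end{theorem}

For $s\ge2$, the \emph{generalized Mycielskian} $M_s(G)$ consists of the \emph{layers} $V(G)\times\{i\}$ for $0\le i<s$, and one more vertex $z$. For each ordered pair $(u,v)$ of adjacent vertices of $G$, it has the edge $(u,0)(v,0)$ and the edges $(u,i)(v,i+1)$ for $0\le i<s-1$. The vertex $z$ is joined to all of layer $s-1$. Projection onto the first coordinate is a homomorphism from $M_s(G)-z$ to $G$, and the neighbours of $z$ form a stable set. So $M_s(G)$ is triangle-free whenever $G$ is.

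Let ${\cal M}_j$ be the class of graphs obtained from $K_2$ by $j-2$ such operations, where $s$ may vary from step to step.

\begin{theorem}[Stiebitz; see~\cite{MS}]
\label{th:stiebitz}
Every graph in ${\cal M}_j$ has chromatic number at least $j$.
\end{theorem}

We claim no novelty for the next lemma. We recall it from the solution of Erd\H os Problem~750~\cite{EP}, announced in 2026 and, as we remember it, due to P.~Chojecki working with GPT-5.5 Pro. A proof is included for completeness.

\begin{lemma}
\label{l:oct}
Let $g$ be a non-decreasing unbounded function from the non-negative integers to themselves. For every $j\ge2$, there is $G\in{\cal M}_j$ such that every induced subgraph $H$ of $G$ can be made bipartite by deleting at most $g(|V(H)|)$ vertices.
\end{lemma}

\proof We use induction on $j$, for all $g$ simultaneously. For $j=2$, take $K_2$. For $j>2$, choose $s\ge2$ with $g(s)\ge1$, and put $g'(n)=\max\{0,\lfloor(g(n)-1)/s\rfloor\}$. Take $G'\in{\cal M}_{j-1}$ for $g'$, and let $G=M_s(G')$.

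Let $H$ be an induced subgraph of $G$ on $n$ vertices, and let $X\subseteq V(G')$ be the projection of $V(H)\setminus\{z\}$. There is $Z\subseteq X$ with $|Z|\le g'(n)$ such that $G'[X\setminus Z]$ is bipartite. If $g(n)\ge1$, delete from $H$ the vertex $z$ and all vertices that project into $Z$. This removes at most $1+sg'(n)\le g(n)$ vertices and leaves a bipartite graph.

If $g(n)=0$, then $Z=\emptyset$ and $n<s$, so $H$ misses some layer. The part of $H$ below that layer projects to the bipartite graph $G'[X]$. In the part above it, with $z$ regarded as layer $s$, all edges join consecutive layers. The two parts are anticomplete, so $H$ is bipartite.\qed

\noindent{\it Proof of Theorem~\ref{th:not}}. Let $g(n)$ be the minimum of $\lfloor n/3\rfloor$ and of the values $f(x)-x$ over all positive integers $x\ge n/3$. This function is non-negative, non-decreasing and unbounded. Take $G\in{\cal M}_j$ from Lemma~\ref{l:oct}. It is triangle-free, and $\chi(G)\ge j$ by Theorem~\ref{th:stiebitz}.

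Let $H$ be an induced subgraph of $G$ on $n\ge1$ vertices, and choose $Z$ with $|Z|\le g(n)$ such that $H-Z$ is bipartite. Then $\alpha(H)\ge(n-|Z|)/2\ge n/3$, so $g(n)\le f(\alpha(H))-\alpha(H)$. By K\H onig's theorem,
\[
\theta(H)\le\theta(H-Z)+|Z|=\alpha(H-Z)+|Z|\le f(\alpha(H)).
\]
So $\overline G$ is $\chi$-bounded by $f$, while $\alpha(\overline G)=2$ and $\theta(\overline G)\ge j$.\qed

Theorems~\ref{th:main} and~\ref{th:not} together give a dichotomy.

\begin{corollary}
Suppose that $f(x)-x$ is non-decreasing. Then $f$ is complementary-bounded if and only if $f(x)-x$ is bounded, and in that case $f^*(x)=O(x^6\log^3x)$.
\end{corollary}

Our results do not cover the functions $f\ge\mathrm{id}$ for which $f(x)-x$ is unbounded but does not tend to infinity.

\end{document}
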